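\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\f}{\frac}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf\large Stability of the endemic equilibrium for SIS epidemic models with unequal dispersal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability problem of Allen, Bolker, Lou and Nevai for spatial SIS models is studied for arbitrary positive transmission and recovery rates with $R_0>1$. Let $d_S$ and $d_I$ be the dispersal rates of susceptible and infected individuals. It is shown that if $10^{-10}\le d_I/d_S\le5$, then the endemic equilibrium is locally exponentially stable on every symmetric or reversible network and on every bounded smooth domain. The lower bound cannot be replaced by zero. Global stability is proved for $d_I/d_S$ in a neighborhood of $1$ that depends only on the habitat. For asymmetric networks, periodic solutions are constructed for every ratio $d_I/d_S\ne1$. Hence the endemic equilibrium is globally stable for all networks and all rates if and only if $d_S=d_I$. On balanced networks of $n$ patches, the largest neighborhood of $1$ that guarantees global stability has width of exact order $1/n$.\\
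{\bf Keywords}: SIS epidemic model, endemic equilibrium, global stability, Hopf bifurcation\\
{\bf MSC 2020}: 92D30, 34D23, 35B35, 35K57.
\end{abstract}

\section{Introduction}

The long-term prediction of a spatial epidemic model is usually read from its endemic equilibrium, and much work has described how this equilibrium depends on the movement of the population. Such predictions are meaningful only if the equilibrium is stable.

For a habitat of patches $\Omega=\{1,\dots,n\}$, $n\ge2$, Allen \emph{et al.} \cite{Allenpatch} introduced the model
\begin{equation}\label{patch}
\begin{cases}
\overline S_j'=d_S\sum_{k\in\Omega}L_{jk}\overline S_k-\dfrac{\beta_j\overline S_j\overline I_j}{\overline S_j+\overline I_j}+\gamma_j\overline I_j,&j\in\Omega,\\[8pt]
\overline I_j'=d_I\sum_{k\in\Omega}L_{jk}\overline I_k+\dfrac{\beta_j\overline S_j\overline I_j}{\overline S_j+\overline I_j}-\gamma_j\overline I_j,&j\in\Omega.
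\end{cases}
\end{equation}
The unknowns count the susceptible and infected individuals, $\beta_j$ and $\gamma_j$ are the transmission and recovery rates, and $L_{jk}$ measures the movement from patch $k$ to patch $j$. The counterpart on a bounded smooth domain $D\subset\mathbb R^m$ is \cite{Allen}
\begin{equation}\label{pde}
S_t=d_S\Delta S-\f{\beta(x)SI}{S+I}+\gamma(x)I,\qquad I_t=d_I\Delta I+\f{\beta(x)SI}{S+I}-\gamma(x)I,
\end{equation}
with Neumann boundary conditions. When the basic reproduction number $R_0$ exceeds $1$, each model has a unique endemic equilibrium with a given total population. This was proved in \cite{Allen} for \eqref{pde}, in \cite{Allenpatch} for symmetric $L$, and by Chen, Shi, Shuai and Wu \cite{CSSW} for asymmetric $L$.

Allen \emph{et al.} left open whether this equilibrium is stable and globally attractive. Global stability is known in special cases, namely for $d_S=d_I$ and for $\beta$ proportional to $\gamma$ \cite{LiPeng,PengLiu}; a further result for $\beta>2\gamma$ is quoted in \cite{LSZZ}. Bai, Du, Li and Zhou \cite{Bai} found a criterion for local stability in \eqref{pde} and verified it in certain regimes of small or large diffusion. Recently Li, Song, Zhang and Zhou \cite{LSZZ} showed that the general answer is negative, by constructing periodic solutions of \eqref{pde} on an interval for some $d_I>d_S$. For paths with equal weights and $\beta_j>\gamma_j$, they also proved local stability with two or three patches and found an unstable equilibrium with four. To our knowledge, no ratio $d_I/d_S\ne1$ was known to guarantee even local stability for general habitats and rates.

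In this paper we ask which ratios do so, and we obtain the following results.
\begin{enumerate}
\item[(1)] If $10^{-10}\le d_I/d_S\le5$, the endemic equilibrium is locally exponentially stable on every reversible network and every domain (Theorem \ref{local}).
\item[(2)] It is globally stable if $|d_I/d_S-1|$ is less than a constant that depends only on $n$, or only on $D$ (Theorems \ref{globalpatch} and \ref{globalpde}). The constant does not depend on $\beta$, $\gamma$ or the size of the dispersal rates.
\item[(3)] For every $d_I\ne d_S$, periodic solutions occur on a directed cycle (Theorem \ref{cycle}). So reversibility is needed in (1), and the constant in (2) has the best possible order $1/n$ for balanced networks.
\item[(4)] A symmetric network can have an unstable endemic equilibrium with $d_I<d_S$ (Theorem \ref{slow}). So some positive lower bound is needed in (1).
\end{enumerate}
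We do not claim that the constants $10^{-10}$ and $5$ are optimal, and we do not prove global stability in the whole range of (1).

Our standing assumptions are:
\begin{enumerate}
\item[$(A_0)$] $d_S,d_I>0$, and $\beta,\gamma$ are positive (and H\"older continuous on $\overline D$ for \eqref{pde});
\item[$(A_1)$] $L$ is irreducible, with nonnegative off-diagonal entries and zero column sums;
\item[$(A_2)$] the initial data are nonnegative (and continuous for \eqref{pde}), and the infected component is not identically zero;
\item[$(A_3)$] $R_0>1$, that is, $d_IL+\mathrm{diag}(\beta_j-\gamma_j)$, respectively $d_I\Delta+\beta-\gamma$, has a positive spectral bound.
\end{enumerate}
Stability always refers to solutions with the same total population.

We write $\bm\alpha$ for the positive vector with $L\bm\alpha=0$ and $\sum_j\alpha_j=1$, and we set $C_{jk}=L_{jk}\alpha_k$. The network is \emph{reversible} if the matrix $C$ is symmetric. This includes all symmetric $L$ and all trees, such as the star graph of \cite{CSSW}. The network is \emph{balanced} if $\alpha_j\equiv1/n$. Products, quotients and inequalities are understood pointwise, $\|\cdot\|$ is the supremum norm, and $x_+=\max\{x,0\}$.

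Section 2 derives the eigenvalue problem at the endemic equilibrium. Sections 3 and 4 treat local and global stability, and Section 5 gives the two examples of instability.

\section{The endemic equilibrium}

For \eqref{patch}, let $S_j=\overline S_j/\alpha_j$, $I_j=\overline I_j/\alpha_j$ and
\[
(\cL u)_j=\f1{\alpha_j}\sum_kC_{jk}(u_k-u_j),\qquad \av u=\sum_j\alpha_ju_j.
\]
For \eqref{pde}, let $\cL$ be the Neumann Laplacian and $\av u$ the average over $D$. In both cases $\cL1=0$ and $\av{\cL u}=0$. After rescaling time, $\beta$ and $\gamma$, both models read
\begin{equation}\label{model}
S_t=\cL S-f,\quad I_t=\de\cL I+f,\qquad f=\f{\beta SI}{N}-\gamma I,\quad N=S+I,\quad \de=\f{d_I}{d_S}.
\end{equation}
Positive multiples of solutions are solutions. At an equilibrium $S+\de I$ is constant. So, up to a positive factor, the endemic equilibrium is
\begin{equation}\label{EE}
S^*=1-q,\qquad I^*=q/\de,\qquad 0<q<1,
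\end{equation}
where
\begin{equation}\label{q}
\de\cL q+\big(\beta(1-p)-\gamma\big)q=0,\qquad p=\f{I^*}{N^*}=\f{q}{q+\de(1-q)}.
\end{equation}
The presence of low-risk sites, assumed in \cite{Allenpatch,Allen,CSSW}, is not needed for existence and uniqueness. Indeed, $1$ is a strict upper solution of \eqref{q}, a small multiple of the principal eigenfunction associated with $(A_3)$ is a lower solution, and uniqueness follows from Lemma \ref{compare} below with $d=\de$.

For a positive function $a$, let $\cL_av=(\cL(av)-v\cL a)/a$. Explicitly,
\[
(\cL_av)_j=\sum_k\f{C_{jk}a_k}{\alpha_ja_j}(v_k-v_j),\qquad\text{respectively}\qquad \cL_av=\Delta v+2\nabla\log a\cdot\nabla v.
\]

\begin{lemma}\label{eig}
Let $(\hat S,\hat I)$ be an eigenfunction of the linearization of \eqref{model} at \eqref{EE}, with eigenvalue $\la$. In the variables $z=\hat S+\de\hat I$ and $v=\hat I/I^*$, the eigenvalue problem is
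\begin{equation}\label{ev}
\la(z-\vartheta v)=\cL z,\qquad \la v=\de\cL_qv+B(z-v),
\end{equation}
where $\vartheta=(1-1/\de)q$ and $B=\beta p(1-p)/(1-q)$. For the patch model and $\Re\la\ge0$, the second equation has a unique solution $v$ for each $z$, and
\begin{equation}\label{maxp}
\|v\|\le\|z\|,\qquad \|v\|\le\|\hat N/N^*\|,\qquad\text{where }\hat N=\hat S+\hat I=z-\vartheta v.
\end{equation}
\end{lemma}
\begin{proof}
The first equation is the sum of the two linearized equations. The second is the linearization of $I_t/I=\de\cL I/I+\beta-\gamma-\beta I/N$, because the variation of $I/N$ is $p(1-p)(v-\hat S/S^*)$ and $v-\hat S/S^*=(v-z)/(1-q)$.

At a patch where $|v_j|$ is maximal, the second equation gives $|v_j|\le|z_j|$. This proves unique solvability and the first bound. The second bound follows in the same way from $z-v=N^*(\hat N/N^*-v)$.
\end{proof}

As in \cite{LSZZ}, we will build examples by prescribing the equilibrium.

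\begin{lemma}\label{design}
Consider the patch model. Let $q\in(0,1)^n$, $V=-\de\cL q/q$ and $B>pV_+/(1-q)$. Then there exist positive $\beta,\gamma$ with $R_0>1$ for which \eqref{EE} is the endemic equilibrium and \eqref{ev} is its eigenvalue problem.
\end{lemma}
\begin{proof}
Take $\beta=B(1-q)/(p(1-p))$ and $\gamma=\beta(1-p)-V>0$. Then \eqref{q} holds, and $\de\cL q+(\beta-\gamma)q=\beta pq>0$ gives $R_0>1$.
\end{proof}

\section{Local stability}

We will test the eigenvalue problem with complex multipliers that depend on position only through $q$. This reduces the problem to a Riccati inequality on $(0,1)$ in which $\cL$, $\beta$ and $\gamma$ do not appear. In the next two lemmas $q\in(0,1)$ is an independent variable, $p=p(q)$ is given by \eqref{q}, and primes denote $d/dq$. Put
\[
\xi=q(1-q),\qquad g_-(q)=\f{1-p}{q}-\f p{1-q}.
\]

\begin{lemma}\label{riccati}
Suppose that $10^{-10}\le\de\le5$. Then there exist $\tau\in(0,1]$, $\sigma>0$ and $g\in C^1(0,1)$ such that
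\begin{enumerate}
\item[$(i)$] $\sigma(1-\de)^2(1+\tau^2)\le4\de\tau^2$;
\item[$(ii)$] $g_-\le g\le1/q$;
\item[$(iii)$] $g'+g^2+W\le0$, where $W=\dfrac{(1+\tau^2)(1+4\sigma)}{4(\xi+\sigma)^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma=q+\de(1-q)$ and $h_-=\xi/\Gamma$. Then $g_-=h_-'/h_-$ and $h_-''=-2\de/\Gamma^3$. Thus $h_-''+W_-h_-=0$ with $W_-=2\de/(\Gamma^2\xi)$. The inequality $W\le W_-$ is equivalent to
\begin{equation}\label{WW}
(1+\tau^2)(1+4\sigma)\Gamma^2\xi\le8\de(\xi+\sigma)^2.
\end{equation}

\noindent{\bf Case 1.} $1/5\le\de\le5$. Take $\tau=1$, $\sigma=5/8$ and $g=g_-$. Then $(i)$ and $(ii)$ hold, and $(iii)$ is \eqref{WW}. We have
\[
\Gamma^2/\de\le5q^2+2\xi+5(1-q)^2=5-8\xi.
\]
So it suffices that $7\xi(5-8\xi)\le8(\xi+5/8)^2$, that is, $64\xi^2-25\xi+25/8\ge0$. This quadratic has negative discriminant.

\smallskip
\noindent{\bf Case 2.} $10^{-10}\le\de\le1/5$. Take $\tau=1/10$ and $\sigma=\de/26$, so that $(i)$ holds. Define $\ep\in(0,\sigma)$ by $\ep(1+\ep)=\sigma$. Then $\xi+\sigma=(q+\ep)(1-q+\ep)$. Let
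\[
h=\sqrt{\xi+\sigma}\,\sin\omega,\qquad \omega(q)=\f\tau2\log\f{(q+\ep)(1+\ep)}{(1-q+\ep)\ep}.
\]
Since $\omega'=\tau\sqrt{1+4\sigma}/(2(\xi+\sigma))$, differentiation gives $h''+Wh=0$. The function $\omega$ increases from $\omega(0)=0$ to
\[
\omega(1)=\tfrac1{10}\log\big((1+\ep)^2/\sigma\big)<\tfrac1{10}\log(3\cdot10^{11})<2.7.
\]
Hence $h$ is positive and concave on $(0,1]$, with $h(0)=0$. Therefore $g=h'/h$ satisfies $(iii)$ and $g\le1/q$. It remains to prove $g\ge g_-$.

First let $p\le2/3$, so that $X=p/(1-p)\le2$. Then
\[
\xi=\de X(1-q)^2,\quad\Gamma=\de(1+X)(1-q),\quad\xi+\sigma\ge\de(1-q)^2(X+\tfrac1{26}).
\]
Also $(1+\tau^2)(1+4\sigma)<1.05$. So \eqref{WW} follows from
\[
1.05(1+X)^2\le8(X+\tfrac1{26})^2/X.
\]
The right side is at least $32/26>1.23$, and the left side is less than $1.225$ for $X\le0.08$. The right side is also at least $8X+8/13$. This linear function exceeds the convex left side at $X=0.08$ and at $X=2$, hence between them. Thus $W\le W_-$ where $p\le2/3$. The Wronskian $h'h_--hh_-'$ vanishes at $q=0$ and has derivative $(W_--W)hh_-$. Since $p$ increases with $q$, we obtain $g\ge g_-$ where $p\le2/3$.

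Now let $p\ge2/3$. Then $q=p\Gamma\ge2\de/3>8\ep$. Moreover $k:=\f\tau2\cot\omega\ge-\f1{20(\pi-2.7)}>-\f18$. Therefore
\[
g=\f{1/2+k}{q+\ep}-\f{1/2-k}{1-q+\ep}\ge\f{3/8}{q+\ep}-\f{5/8}{1-q}\ge\f1{3q}-\f2{3(1-q)}\ge g_-.\qedhere
\]
\end{proof}

Fix such $\tau,\sigma,g$, and let $c(q)=1/(\xi+\sigma)$.

\begin{lemma}\label{forms}
The following statements hold:
\begin{enumerate}
\item[$(i)$] Let $(z,y,q)$ be a $C^1$ curve in $\mathbb C^2\times(0,1)$, and let a dot denote the derivative along it. Then $\Re[(1-i\tau)\mathcal Q]\ge0$, where
\[
\mathcal Q=\dot z\,(\bar z-qc\bar y)^{\textstyle\cdot}+(qz+y)^{\textstyle\cdot}\,(c\bar y)^{\textstyle\cdot}-\dot q\,\big((z+gy)c\bar y\big)^{\textstyle\cdot}.
\]
\item[$(ii)$] Let $\la\ne0$, $\Re\la\ge0$, $\Im\la\ge0$ and $(z,y)\ne(0,0)$. Put $\hat S=(1-q)z-y$ and $\hat I=(qz+y)/\de$. Then $\Re[(1-i\tau)\la\mathcal M]>0$, where
\[
\mathcal M=(\hat S+\hat I)(\bar z-qc\bar y)+\hat Ic\bar y.
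\]
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Put $Y=y\dot q$. The terms containing undifferentiated $z$ cancel, and
\[
\mathcal Q=|\dot z|^2-2c\dot z\overline Y+c|\dot y|^2+c'\dot y\overline Y-2gc\Re(\dot y\overline Y)-(gc)'|Y|^2.
\]
Completing the squares in $\dot z$ and $\dot y$, we obtain
\begin{align*}
\Re[(1-i\tau)\mathcal Q]&\ge-\Big[(1+\tau^2)c^2+\f{(c'-2gc)^2+\tau^2c'^2}{4c}+(gc)'\Big]|Y|^2\\
&=-c\Big[g'+g^2+(1+\tau^2)\Big(c+\f{c'^2}{4c^2}\Big)\Big]|Y|^2.
\end{align*}
Since $c+c'^2/(4c^2)=(1+4\sigma)c^2/4$, the last bracket equals $g'+g^2+W\le0$.

$(ii)$ Put $\kappa=1/\de-1$, $\theta=c\xi=1-\sigma c$, $n_1=1-q+q/\de$ and $n_2=q+(1-q)/\de$. Then
\[
\mathcal M=n_1|z|^2+\kappa y\bar z+\kappa\theta z\bar y+cn_2|y|^2,\qquad n_1n_2=1/\de+\kappa^2\xi.
\]
Let $\psi$ be the argument of $(1-i\tau)\la$. It lies in $[-\arctan\tau,\pi/2-\arctan\tau]$. As $\tau\le1$, we have $\cos\psi\ge\tau/\sqrt{1+\tau^2}$. Now
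\[
\Re(e^{i\psi}\mathcal M)=\cos\psi\,(n_1|z|^2+cn_2|y|^2)+\kappa\Re\big[(e^{i\psi}+\theta e^{-i\psi})y\bar z\big].
\]
This form is positive definite if
\[
\kappa^2\big[(1-\theta)^2+4\theta\cos^2\psi\big]<4(c/\de+\kappa^2\theta)\cos^2\psi,
\]
that is, if $(1-\de)^2\sigma^2c<4\de\cos^2\psi$. This follows from $\sigma c<1$ and Lemma \ref{riccati}$(i)$.
\end{proof}

\begin{theorem}\label{local}
Suppose that $(A_0)$-$(A_3)$ hold and
\[
10^{-10}\le d_I/d_S\le5.
\]
Then the endemic equilibrium is locally exponentially stable for \eqref{patch} on every reversible network, and for \eqref{pde} on every bounded smooth domain.
\end{theorem}
\begin{proof}
For \eqref{pde} the linearization is sectorial with compact resolvent in $C(\overline D)^2$. By the principle of linearized stability \cite[Chapter 9]{Lunardi}, it suffices in both models to exclude eigenvalues with $\Re\la\ge0$ on the subspace $\av{\hat N}=0$.

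If $\la=0$, then $z$ is constant by \eqref{ev}, and $v=z$ by the maximum principle. Thus $\hat N=zN^*$, and $z=v=0$.

Let $\la\ne0$ and $\Re\la\ge0$. By conjugation we may assume $\Im\la\ge0$. Put $y=q(v-z)$, so that $\hat S$ and $\hat I$ are as in Lemma \ref{forms}$(ii)$. With $A=\beta S^*I^*/N^*$, the linearization of $f$ is
\[
\hat f=A\big(p\hat S/S^*+(1-p)v\big)-\gamma I^*v=A(z+g_-y)-\gamma I^*(z+y/q).
\]
Since $A-\gamma I^*=-\cL q$, the eigenvalue problem can be written as
\begin{equation}\label{two}
\la(\hat S+\hat I)=\cL z,\qquad \la\hat I=\cL(qz+y)-(\cL q)(z+gy)-Hy,
\end{equation}
where $H=A(g-g_-)+\gamma I^*(1/q-g)\ge0$ by Lemma \ref{riccati}$(ii)$.

Let $\mathcal E(u_1,u_2)=-\av{u_2\cL u_1}$. Multiply the equations in \eqref{two} by $\bar z-qc\bar y$ and $c\bar y$, respectively, add them and average. This gives
\begin{equation}\label{identity}
\la\av{\mathcal M}+\av{Hc|y|^2}+\mathcal D=0,
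\end{equation}
where
\[
\mathcal D=\mathcal E(z,\bar z-qc\bar y)+\mathcal E(qz+y,c\bar y)-\mathcal E\big(q,(z+gy)c\bar y\big).
\]
We claim that $\Re[(1-i\tau)\mathcal D]\ge0$. On a domain, $\mathcal E(u_1,u_2)=\av{\nabla u_1\cdot\nabla u_2}$, and we apply Lemma \ref{forms}$(i)$ in each coordinate direction. On a reversible network,
\[
\mathcal E(u_1,u_2)=\sum_{j<k}C_{jk}(u_{1,k}-u_{1,j})(u_{2,k}-u_{2,j}).
\]
For each pair $j<k$, join the values of $(z,y,q)$ at $j$ and $k$ by the curve on $[0,1]$ along which $z$, $qz+y$ and $q$ are affine. The first factor of each term of $\mathcal Q$ is then constant. So the contribution of this pair to $\mathcal D$ is exactly $C_{jk}\int_0^1\mathcal Q$, and the claim follows from Lemma \ref{forms}$(i)$.

Multiply \eqref{identity} by $1-i\tau$ and take real parts. The last two terms are nonnegative, and the first is positive by Lemma \ref{forms}$(ii)$. This is a contradiction.
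\end{proof}

\begin{remark}
For $\sigma=0$, the form $\mathcal M$ is the weighted energy $|\hat S|^2/S^*+|\hat I|^2/I^*$ used in \cite{LSZZ}. Taking $\sigma>0$ makes the Riccati inequality solvable on all of $(0,1)$, but $\mathcal M$ is then not Hermitian when $\de\ne1$. The factor $1-i\tau$ compensates for this; it is the spectral form of a device of Kaplan \cite{Kaplan} for parabolic equations. For this reason the proof does not give a Lyapunov function for the nonlinear system.
\end{remark}

\section{Global stability}

In this section reversibility is not assumed, and we put $\eta=\de-1$. We call a solution of \eqref{model} \emph{persistent} if it is defined for all $t\in\mathbb R$, $S\ge0$, and $I$ and $N$ lie between two positive constants. For \eqref{pde}, parabolic estimates show that the first time derivatives and second space derivatives of such a solution are bounded and H\"older continuous.

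\begin{lemma}\label{omega}
Suppose that $(A_0)$-$(A_3)$ hold. Then every solution is precompact, and each point of its $\omega$-limit set lies on a persistent solution with the same total population.
\end{lemma}
\begin{proof}
The kernels of $e^{\cL}$ and $e^{\de\cL}$ lie between two positive constants, and $\av N$ is conserved. Hence the inequalities $I_t\le\de\cL I+\|\beta\|I$ and $S_t\le\cL S+\|\gamma\|I$ bound first $I$ and then $S$ from above. Likewise, $S_t\ge\cL S-\|\beta\|S$ and $I_t\ge\de\cL I-\|\gamma\|I$ bound $N$ from below for $t\ge1$.

Choose $a>0$ with $I(1)\ge aI^*$ and $N\ge aN^*$ for $t\ge1$. Then $aI^*$ is a lower solution of $I_t=\de\cL I+(\beta-\gamma-\beta I/N)I$, so $I\ge aI^*$ for $t\ge1$. The conclusion follows from parabolic regularity and the invariance of $\omega$-limit sets.
\end{proof}

The next lemma allows us to remove $\beta$ and $\gamma$ from all estimates.

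\begin{lemma}\label{compare}
Let $(S,I)$ and $(\tilde S,\tilde I)$ be persistent solutions, and let $d,a>0$. If $\tilde S+d\tilde I\le a(S+dI)$ at all places and times, then $\tilde I\le aI$.
\end{lemma}
\begin{proof}
The quotient $u=\tilde I/I$ is bounded and satisfies
\[
u_t=\de\cL_Iu-\beta(\tilde I/\tilde N-I/N)u.
\]
Let $a'>a$. Where $u\ge a'$, the hypothesis gives $\tilde S/\tilde I\le S/I-d(1-a/a')$. Since $S/I$ is bounded, $\tilde I/\tilde N-I/N$ is bounded below there by a positive constant. By the maximum principle, the spatial maximum of $u$ decreases at least at a fixed rate whenever it exceeds $a'$. If it exceeded $a'$ at some time, it would therefore be unbounded as $t\to-\infty$. Hence $u\le a'$ for every $a'>a$.
\end{proof}

\subsection{The patch model}

Let $\mathcal X$ be the set of values of $\sum_{j\in A}\alpha_j$ for nonempty proper subsets $A\subset\Omega$, and let $\nu$ be its cardinality. Then $\nu\le2^n-2$, and $\nu=n-1$ for a balanced network. The following estimate uses the concave curves of Lov\'asz and Simonovits \cite{LS}.

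\begin{lemma}\label{length}
Suppose that $(A_1)$ holds. Then $\int_0^\infty\sum_k|(\cL e^{t\cL})_{jk}|\,dt\le\nu$ for every $j\in\Omega$.
\end{lemma}
\begin{proof}
Let $\mu(t)$ be the $j$-th row of the stochastic matrix $e^{t\cL}$, and let $u_k=\mu_k/\alpha_k$. Then $\mu'=u^TC$, and $C$ has zero row and column sums. For $A\subset\Omega$, the row vector $\bm1_A^TC$ is nonpositive on $A$, nonnegative off $A$, and has sum zero. So its $\ell^1$ norm is $-2\,\bm1_A^TC\bm1_A$, and $\bm1_A^TC\bm1_{A'}\le0$ whenever $A'\subset A$ or $A'\supset A$.

Fix $t$, order the patches by decreasing $u_k(t)$, and let $A_l$ consist of the first $l$ patches. Then $u=\min u+\sum_{l=1}^{n-1}a_l\bm1_{A_l}$ with $a_l\ge0$. Consequently
\begin{equation}\label{levels}
\sum_k|\mu_k'|\le-2\sum_{l=1}^{n-1}a_l\bm1_{A_l}^TC\bm1_{A_l}\le-2\sum_{l=1}^{n-1}\mu'\bm1_{A_l}.
\end{equation}
For $x\in\mathcal X$, let $\Phi_x(t)=\max\{\mu(t)\phi:0\le\phi\le1,\ \av\phi=x\}$. This function is Lipschitz and takes values in $[x,1]$. It is nonincreasing, because $e^{s\cL}$ preserves the constraints on $\phi$.

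For $x=\av{\bm1_{A_l}}$, the maximum at time $t$ is attained at $\phi=\bm1_{A_l}$. Hence $\Phi_x'(t)=\mu'(t)\bm1_{A_l}$ if the derivative exists. These $n-1$ values of $x$ are distinct, so \eqref{levels} gives $\sum_k|\mu_k'|\le-2\sum_{x\in\mathcal X}\Phi_x'$ almost everywhere. The integral is thus at most $2\sum_{x\in\mathcal X}(1-x)$. This equals $\nu$, since $\mathcal X$ is invariant under $x\mapsto1-x$.
\end{proof}

\begin{theorem}\label{globalpatch}
Suppose that $(A_0)$-$(A_3)$ hold and $|d_I/d_S-1|<1/(2\nu)$. Then the endemic equilibrium of \eqref{patch} is globally asymptotically stable. In particular, this holds on every balanced network if $|d_I/d_S-1|\le1/(2n)$.
\end{theorem}
\begin{proof}
Let $\ep=|\eta|\nu<1/2$, and normalize the total population to $1$. A persistent solution satisfies $N'=\cL N+\eta\cL I$, and hence
\begin{equation}\label{duhamel}
N(t)=1+\eta\int_0^\infty\cL e^{s\cL}I(t-s)\,ds.
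\end{equation}
We may replace $I$ by $I-\f12\sup N$ in the integral. Lemma \ref{length} then gives $|N-1|\le\f\ep2\sup N$, so
\begin{equation}\label{bounds}
\f{1-\ep}{1-\ep/2}\le N\le\f1{1-\ep/2}.
\end{equation}
The same bounds hold for $N^*$. Thus $M=\sup_t\|N/N^*-1\|<1$, and Lemma \ref{compare} with $d=1$ gives $|I-I^*|\le MI^*\le MN^*$. Subtracting the formulas \eqref{duhamel} for $N$ and $N^*$ and using \eqref{bounds}, we find $M\le\ep M/(1-\ep)$. Hence $M=0$, and global attractivity follows from Lemma \ref{omega}.

For an eigenfunction with $\Re\la\ge0$ and $\av{\hat N}=0$, we have $\hat N=\eta\int_0^\infty e^{-\la s}\cL e^{s\cL}\hat I\,ds$. By \eqref{maxp}, the number $M=\|\hat N/N^*\|$ again satisfies $M\le\ep M/(1-\ep)$. So no such eigenfunction exists, and the equilibrium is stable.
\end{proof}

\subsection{The reaction-diffusion model}

For the Laplacian, the integral in Lemma \ref{length} diverges at $t=0$. We therefore compare a solution with its own time translates, in a H\"older seminorm in time only. Linear estimates of this kind are known as partial Schauder estimates \cite{DongKim}. Here we need one for a logarithm, because the upper and lower bounds in Lemma \ref{omega} depend on $\beta$ and $\gamma$.

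We recall that the Neumann heat kernel $G$ of $D$ satisfies, with $K_0=K_0(D)$,
\begin{align*}
|G(s,x,x')|&\le K_0\min\{1,|s|\}^{-m/2}e^{-|x-x'|^2/(K_0|s|)},&&|\arg s|\le\pi/4,\\
G(r,x,x')&\ge K_0^{-1}\min\{1,r\}^{-m/2}e^{-K_0|x-x'|^2/r},&&r>0.
\end{align*}
See \cite[Chapter 3]{GS} for the two-sided bounds and \cite[Section 3.4]{Davies} for the extension to complex time. Hence there exists $K=K(D)$ such that
\begin{equation}\label{kernel}
|e^{(1-i)r\Delta}u|\le Ke^{Kr\Delta}|u|\qquad\text{for all } r>0,\ u\in C(\overline D).
\end{equation}
Let $[u]=\sup|u(x,t+h)-u(x,t)|/\sqrt h$, where $x\in\overline D$, $t\in\mathbb R$ and $h>0$.

\begin{lemma}\label{holder}
There exists $K_1=K_1(D)\ge1$ with the following property. If $16K_1|\eta|\le1$, then every persistent solution satisfies
\[
[\log w]\le20K_1|\eta|\,[\log I],\qquad\text{where } w=S+\de I.
\]
\end{lemma}
\begin{proof}
Let $M=[\log I]<\infty$. Since $|\eta|\le1/2$, we have
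\begin{equation}\label{weq}
I\le N\le2w,\qquad N_t=\Delta w,\qquad w_t-\Delta w=\eta I_t.
\end{equation}
Extend $I$, $N$ and $w$ harmonically to $\zeta=t+i\rho$, $\rho>0$, by convolution in $t$ with $P_\rho(h)=\rho/(\pi(h^2+\rho^2))$. The extensions satisfy \eqref{weq} and the Neumann condition. Write $\partial=\f12(\partial_t-i\partial_\rho)$ and $\nabla_\zeta=(\partial_t,\partial_\rho)$.

A positive harmonic function satisfies $|\nabla_\zeta N|\le N/\rho$. So $\Delta w\le2w/\rho$, and the comparison principle gives
\begin{equation}\label{super}
e^{s\Delta}w(\cdot,\zeta)\le e^{2s/\rho}w(\cdot,\zeta),\qquad s>0.
\end{equation}

Next fix $x$ and $\zeta$, and let $t'$ minimize $I(x,\cdot)$ on $[t-\rho,t+\rho]$. This interval has Poisson mass $1/2$, so $I(x,t')\le2I(x,\zeta)$. Therefore
\[
|I(x,t-h)-I(x,t')|\le\f{2|h+i\rho|}\rho\min\{1,M\sqrt\rho\}\,\big(I(x,t-h)+2I(x,\zeta)\big).
\]
The kernel of $\partial^2$ applied to the Poisson integral has mean zero and modulus $P_\rho(h)/(\rho|h+i\rho|)$. It follows that
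\begin{equation}\label{second}
|\partial^2I|\le12\rho^{-2}\min\{1,M\sqrt\rho\}\,w.
\end{equation}

The function $F=\partial w$ is holomorphic in $\zeta$, is $O(1/\rho)$, and satisfies $F'-\Delta F=\eta\,\partial^2I$. Let $\zeta_r=\zeta-(1-i)r$, which has imaginary part $\rho+r$. Integrating the derivative of $r\mapsto e^{(1-i)r\Delta}F(\zeta_r)$, we obtain
\[
F(\zeta)=(1-i)\eta\int_0^\infty e^{(1-i)r\Delta}\partial^2I(\zeta_r)\,dr.
\]
Fix $x$ and $t_0\in\mathbb R$, and put $U(\rho)=w(x,t_0-\rho+i\rho)$. By \eqref{kernel}, \eqref{super} and \eqref{second}, there exists $K_1\ge1$ depending only on $K$ such that
\begin{equation}\label{key}
|\nabla_\zeta w(x,t_0-\rho+i\rho)|\le K_1|\eta|\int_\rho^\infty\min\{1,M\sqrt r\}\,\f{U(r)}{r^2}\,dr.
\end{equation}

We use \eqref{key} twice. First, it gives $|U'(\rho)|\le2K_1|\eta|\int_\rho^\infty Ur^{-2}dr$. The integral $Z(\rho)=\int_\rho^\infty Ur^{-3/2}dr$ is finite. Integration by parts and Fubini's theorem yield
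\[
Z(\rho)=\f{2U(\rho)}{\sqrt\rho}+2\int_\rho^\infty\f{U'(r)}{\sqrt r}\,dr\le\f{2U(\rho)}{\sqrt\rho}+8K_1|\eta|Z(\rho).
\]
Thus $Z(\rho)\le4U(\rho)/\sqrt\rho$. Second, the right side of \eqref{key} is at most $K_1|\eta|MZ(\rho)$. Since $x$ and $t_0$ are arbitrary,
\[
|\nabla_\zeta\log w|\le4K_1|\eta|M\rho^{-1/2}
\]
everywhere. Integration along the polygon from $t$ through $t+ih$ and $t+h+ih$ to $t+h$ completes the proof.
\end{proof}

\begin{theorem}\label{globalpde}
For every bounded smooth domain $D$ there exists $\ep_D>0$ with the following property. If $(A_0)$, $(A_2)$ and $(A_3)$ hold and $|d_I/d_S-1|<\ep_D$, then the endemic equilibrium of \eqref{pde} is globally asymptotically stable, and every solution converges to it exponentially in $C(\overline D)^2$.
\end{theorem}
\begin{proof}
Take $\ep_D=1/(20K_1)$. Apply Lemma \ref{compare} with $d=\de$ to a persistent solution and its time translates. This gives $[\log I]\le[\log w]<\infty$. By Lemma \ref{holder}, both seminorms vanish. So every persistent solution is an endemic equilibrium, and the result follows from Lemma \ref{omega} and Theorem \ref{local}.
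\end{proof}

\section{Two examples}

\subsection{A directed cycle}

Let $(Lu)_j=u_{j-1}-u_j$, with indices taken modulo $n$. This network is balanced, and $\cL=L$.

\begin{theorem}\label{cycle}
For every $A>1$ there exists $K_A$ such that the following holds on the directed cycle whenever
\[
1/A\le d_I/d_S\le A\qquad\text{and}\qquad n\,|d_I/d_S-1|\ge K_A.
\]
There exist positive $\beta,\gamma$ with $R_0>1$ for which the endemic equilibrium of \eqref{patch} is linearly unstable. There also exist positive $\beta,\gamma$ with $R_0>1$ for which \eqref{patch} has a nonconstant positive periodic solution.
\end{theorem}
\begin{proof}
It suffices to prove the conclusion for large $n$ along any sequence for which $\de\to\de_0\in(0,\infty)$, $n|\de-1|\to\infty$, and $\de-1$ has a constant sign $\varsigma$. Put $T=1/4$ if $\varsigma=1$ and $T=3/4$ if $\varsigma=-1$. Fix $\ell\in(0,1/2)$ with $\ell|1-1/\de_0|<1/4$, and let $\chi(x)=T-(1-1/\de_0)x$. Then
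\begin{equation}\label{sign}
\varsigma\sin2\pi\chi(x)>0\qquad\text{for }0\le x\le\ell.
\end{equation}

\noindent{\bf Step 1.} We choose the equilibrium. Let $k=\lfloor\sqrt n\rfloor$, $J=\lfloor\ell n\rfloor$ and $r_j=q_j/q_{j-1}$. For a parameter $\Theta>0$, define $q$ by
\[
r_j=\begin{cases}\de Tn/k,&1\le j\le k,\\2,&k<j\le2k,\\1,&2k<j\le J,\end{cases}\qquad q_j=q_0\ \ (J<j\le n),\qquad q_J=\f{\Theta}{n|1-1/\de|}.
\]
Then $\max_jq_j=q_J\to0$. We have $\vartheta_j=\varsigma\Theta/n$ for $2k<j\le J$, and the remaining $|\vartheta_j|$ have sum $O(1/n)$. In Lemma \ref{design}, $V_j=\de(1-1/r_j)$, and we take
\[
B_j=\f{p_j}{1-q_j}\Big((V_j)_++\f1n\Big)\quad(1\le j<n),\qquad B_n=n.
\]
With $b_j=r_jB_j/\de$, problem \eqref{ev} becomes
\begin{equation}\label{rec}
(1+\la)z_j=z_{j-1}+\la\vartheta_jv_j,\qquad(1+\la r_j/\de+b_j)v_j=v_{j-1}+b_jz_j.
\end{equation}

\noindent{\bf Step 2.} We compute the characteristic equation for $\la=\La/n$. All coefficients in \eqref{rec} are rational in $\Theta$, and the estimates of this step are uniform for $(\La,\Theta)$ in bounded subsets of $\mathbb C^2$. We have $\sum_jr_j=O(n)$, $\max_jr_j=o(n)$, $b_n\to\infty$, and
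\[
\sum_{j<n}|b_j|=O\big(|q_J|(1+n2^{-k})\big)\to0.
\]
So the second recursion gives, for $1\le j<n$,
\[
v_j=v_0\exp\Big(-\f\La{n\de}\sum_{l=1}^jr_l\Big)+o(1)(|v_0|+\|z\|).
\]
Its equation for $j=n$ then determines $v_0=v_n$ uniquely, with $v_0=z_0+o(1)\|z\|$. Thus $v$ is a uniformly bounded linear function of $z$, and
\[
v_j=e^{-\La(T+j/(n\de))}z_0+o(1)\|z\|\qquad\text{for }2k<j\le J.
\]
The first recursion is equivalent to
\[
(1+\la)^jz_j=z_0+\la\sum_{l=1}^j(1+\la)^{l-1}\vartheta_lv_l,\qquad1\le j\le n.
\]
Since $|\la|\sum_l|\vartheta_l|=O(1/n)$, the equations with $j<n$ determine $z$ uniquely from $z_0$, with $\|z\|=O(|z_0|)$. The equation with $j=n$ becomes $E_n(\La,\Theta)z_0=0$, where $E_n$ is holomorphic and
\[
E_n=e^\La\Big(1-\f{\La^2}{2n}\Big)-1-\f{\varsigma\Theta\La}n\int_0^\ell e^{-\La\chi(x)}dx+o(1/n).
\]
The function $E_n$ is a Schur complement, so it differs from the characteristic polynomial by a nonvanishing holomorphic factor. Its zeros therefore give the eigenvalues with their algebraic multiplicities.

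Since $E_n\to e^\La-1$, the zeros in a bounded set are simple, with one near each $2\pi il$, $l\in\mathbb Z$. Hurwitz's theorem, applied to $\mu\mapsto nE_n(2\pi il+\mu/n,\Theta)$, shows that they are
\begin{equation}\label{roots}
\La_l=2\pi il+\f{\mu_l(\Theta)+o(1)}n,\qquad\mu_l=-2\pi^2l^2+2\pi il\varsigma\Theta\int_0^\ell e^{-2\pi il\chi}dx.
\end{equation}

\noindent{\bf Step 3.} We verify the hypotheses of the Hopf theorem. For real $\Theta$,
\[
\Re\mu_l=-2\pi^2l^2+2\pi l\varsigma\Theta\int_0^\ell\sin2\pi l\chi\,dx.
\]
By \eqref{sign}, $\Re\mu_1$ increases through zero at $\Theta_0=\pi/\int_0^\ell|\sin2\pi\chi|\,dx$. For $|l|\ge2$ we have $|\sin2\pi l\chi|<|l||\sin2\pi\chi|$, so $\Re\mu_l(\Theta_0)<0$. By Cauchy's estimates, \eqref{roots} may be differentiated in $\Theta$. Hence, for large $n$, the simple conjugate pair $\La_{\pm1}/n$ crosses the imaginary axis transversally at some $\Theta_n\to\Theta_0$. This proves instability for $\Theta$ slightly larger than $\Theta_n$.

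Let $\la\ne0$ be any purely imaginary eigenvalue at $\Theta=\Theta_n$. Take the first equation of \eqref{rec} where $|z_j|$ is maximal and use \eqref{maxp}. We obtain
\[
\f{|\la|^2}{2+|\la|}\le|1+\la|-1\le\f{|\la|\Theta_n}n.
\]
So $n\la$ is bounded, and $\la$ belongs to the pair above. The eigenvalue $\La_0=0$ is simple and disappears when the total population is fixed. The Hopf bifurcation theorem \cite{MM} now gives nonconstant periodic solutions near the endemic equilibrium, for suitable $\Theta$ near $\Theta_n$.
\end{proof}

In this example patch $J+1$ is of low risk and all other patches are of high risk, so the hypotheses of \cite{CSSW} are satisfied. Theorems \ref{globalpatch} and \ref{cycle} give the following result.

\begin{corollary}
The following statements hold:
\begin{enumerate}
\item[$(i)$] Fix $d_S,d_I>0$. The endemic equilibrium of \eqref{patch} is globally attractive for all $n$, $L$, $\beta$ and $\gamma$ satisfying $(A_0)$-$(A_3)$ if and only if $d_S=d_I$.
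\item[$(ii)$] Consider the largest interval of ratios $d_I/d_S$, containing $1$, for which it is globally attractive on all balanced networks of $n$ patches and for all such $\beta,\gamma$. For large $n$, the distance from $1$ to each endpoint lies between $1/(2n)$ and $K/n$, where $K$ is an absolute constant.
\end{enumerate}
\end{corollary}

\subsection{A symmetric network with slow infected individuals}

Theorem \ref{local} might suggest that $d_I\le d_S$ always gives stability on symmetric networks. This is false.

\begin{theorem}\label{slow}
There exists a symmetric matrix $L$ satisfying $(A_1)$ with the following property. For every sufficiently small $d_I/d_S$, there exist positive $\beta,\gamma$ with $R_0>1$ for which the endemic equilibrium of \eqref{patch} is linearly unstable.
\end{theorem}
\begin{proof}
We first construct a reversible network. It is specified by weights $\alpha_j>0$, which need not be normalized, and symmetric numbers $C_{jk}\ge0$, $j\ne k$. Call a pair of positive vectors $(a,b)$ admissible if $b>(-\cL a)_+/(1+a)$. For such a pair and small $\de$, Lemma \ref{design} applies with $q=\de a$ and $B=\de b$. With $\la=\de\La$, problem \eqref{ev} becomes
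\[
\de\La\big(z+(1-\de)av\big)=\cL z,\qquad\La v=\cL_av+b(z-v).
\]
Let $v^0(\La)$ solve the second equation with $z=1$, and put
\[
F(\La)=\sum_j\alpha_j\big(1+a_jv_j^0(\La)\big).
\]
This function is holomorphic near $\{\Re\La\ge0\}$ and positive at $\La=0$. Write $z=1+z^\perp$ with $\av{z^\perp}=0$. The mean-zero part of the first equation determines $z^\perp=O(\de)$, and its mean then gives $F(\La)+O(\de)=0$, locally uniformly for $\Re\La>0$. By Hurwitz's theorem, it suffices to find an admissible pair for which $F$ has a zero with positive real part. We combine two paths.

The first path has patches $j=1,2,3$, with
\[
a_j=\ep^{2j},\quad\alpha_j=\ep^{-3j},\quad C_{j-1,j}=\pi\ep^2\alpha_j,\quad b=(\pi,2\pi\ep,2\pi\ep).
\]
For $\ep<1$ we have $-\cL a\le\pi\ep$, so the pair is admissible. Moreover $(\cL_av)_j=\pi(v_{j-1}-v_j)+\pi\ep(v_{j+1}-v_j)$, where terms with missing neighbors are omitted. Thus $v_j^0\to(1+\La/\pi)^{-j}$ as $\ep\to0$, and the function $F_1$ of this path satisfies
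\[
\ep^3\Im F_1(2\pi i)\to\Im(1+2i)^{-3}=2/125.
\]
Fix a rational $\ep$ with $\Im F_1(2\pi i)>0$.

The second path has patches $j=1,\dots,k$, with parameters $M>0$ and $s\in(0,1)$, and
\[
a_j=s^{j-k-1},\quad\alpha_j=\f M{ka_j},\quad C_{j-1,j}=k\alpha_{j-1},\quad b=(k,s,\dots,s).
\]
Here $(-\cL a)_1=k(1-s)a_1$ and $(-\cL a)_j\le0$ for $j>1$, so the pair is admissible. Now $(\cL_av)_j=k(v_{j-1}-v_j)+ks(v_{j+1}-v_j)$. Let first $s\to0$ and then $k\to\infty$. The function $F_2$ of this path satisfies
\[
F_2(\La)\to\f Mk\sum_{j=1}^k\Big(1+\f\La k\Big)^{-j}\to M\,\f{1-e^{-\La}}\La,
\]
locally uniformly for $\Re\La>0$.

For large $M$, the function $F_1(\La)+M(1-e^{-\La})/\La$ has a zero
\[
\La=2\pi i-2\pi iF_1(2\pi i)/M+O(M^{-2}),
\]
whose real part is positive. Fix such an integer $M$, then a large $k$, and then a small rational $s$, so that $F_1+F_2$ has a zero with positive real part. Join the two paths by one edge. As its coefficient $C_{jk}$ tends to zero, admissibility persists and $F\to F_1+F_2$. This gives the required reversible network.

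Finally, multiply all $\alpha_j$ and $C_{jk}$ by a common factor so that the $\alpha_j$ become integers; this does not change $\cL$. Replace patch $j$ by $\alpha_j$ copies. For $j\ne k$, join each copy of $j$ to each copy of $k$ at rate $C_{jk}/(\alpha_j\alpha_k)$. The new connectivity matrix is symmetric and irreducible, and it acts as $\cL$ on vectors that are constant on each group of copies. So the equilibrium and its unstable eigenfunction carry over to the new network.
\end{proof}

\end{document}
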